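\documentclass{amsart}
\usepackage{lmodern}
\usepackage[T5]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Chon}{Ch\horn{o}n}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Hopf ring for $QS^k$ at odd primes]{A short proof of the presentation of the mod $p$ homology of $QS^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \Chon's presentation of the mod $p$ homology of $\{QS^k\}_{k\geq0}$, for $p$ odd, as a Hopf ring. The theory of Dickson--M\`ui invariants and of the dual Dyer--Lashof algebra is replaced by one elementary induction. The relation of $p$-th power type is obtained in closed form, which corrects its printed version.
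\end{abstract}
\maketitle

\section{Introduction}
The infinite loop spaces $QS^k$, $k\geq0$, represent stable cohomotopy. Loop sum and composition induce two products, $\star$ and $\circ$, on their mod $p$ homology. These make $\{H_*QS^k\}_{k\geq0}$ a Hopf ring, or coalgebraic ring, in the sense of Ravenel--Wilson \cite{RW}.

The $\star$-algebras $H_*QS^k$ were computed by Dyer--Lashof \cite{DL} and May \cite{CLM}. Their work shows that the Hopf ring is generated by the suspension class $\sigma$ and the classes $\beta^\epsilon Q^i[1]$. For $p=2$, complete relations were found by Turner \cite{Tur} and Eccles--Turner--Wilson \cite{ETW}. For $p$ odd, Kashiwabara \cite{Kas} treated the Bockstein-nil part, and \Chon{} \cite[Theorem 4.13]{Chon} the whole Hopf ring. More recently, Lahtinen \cite{Lah} used the operations $\beta^\epsilon Q^i[1]\circ-$ to present the homology of free $E_\infty$-spaces. His description of the algebra of these operations relies on \cite{Tur} and \cite{Chon}.

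The purpose of this paper is to prove \Chon's theorem directly. The argument in \cite{Chon} uses the Dickson--M\`ui computation of the $GL_n$-invariants \cite{Dic,Mui}, M\`ui's determination of the image of $H^*B\Sigma_{p^n}$ in them, and the identification of this image with the dual of the length $n$ part of the Dyer--Lashof algebra \cite{CLM,Kec}. It also needs leading-term calculations, both for invariants and with the Nishida relations. We use none of these steps. Our only fact about invariants is that a nonzero invariant contains a monomial of a certain shape (Proposition \ref{pro:inv}). To prove it, we observe that the lowest coefficient with respect to the first variable is a Frobenius twist of an invariant in the other variables.

The plan of finding a spanning set and then counting is Turner's. The spanning monomials, their indexing by admissible strings, and the derivation of the quadratic relations from the transfer are \Chon's. The divisibility argument in Section \ref{sec:span} is a familiar device of modular invariant theory, as in \cite{Mui}. We claim no novelty for the relations themselves; compare also the presentations in \cite{Lah}.

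Two points in the statement need care. First, the $p$-th root printed in relation (4.4) of \cite{Chon} is not always the correct one. We prove the theorem with the correct root, which is a single circle product; see Remark \ref{rem:root}. Second, $GL_2$-invariance gives four quadratic relations, of which \cite{Chon} lists three. We show that the coproduct forces the fourth, so the shorter list suffices.

Section \ref{sec:pre} fixes notation and states the classical results that we quote. Section \ref{sec:span} contains the invariant theory, and Section \ref{sec:hopf} the relations and the main theorem. Throughout, $p$ is an odd prime and coefficients are in $\fp$. References to \cite{Chon} follow the numbering of the arXiv version.

\section{Preliminaries}\label{sec:pre}
\subsection{Modular invariants}
Let $\V_n=(\mathbb Z/p)^n$ and
\[
\Lambda_n=H^*B\V_n=E(e_1,\dots,e_n)\otimes\fp[x_1,\dots,x_n].
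\]
The group $GL_n=GL_n(\fp)$ acts by the same linear substitution on the $e_r$ and on the $x_r$.

A \emph{string} of length $n$ is a sequence of integers $I=(\epsilon_1,m_1,\dots,\epsilon_n,m_n)$ with $\epsilon_r\in\{0,1\}$ and $m_r\geq\epsilon_r$. It is \emph{ascending} if $m_1\leq\dots\leq m_n$. We write $I'$ for $I$ with its first pair removed, and put
\[
c_r=(p-1)m_r-\epsilon_r,\qquad
\mu_I=\prod_{r=1}^n e_r^{\epsilon_r}x_r^{p^{r-1}c_r}.
\]

\subsection{The Dyer--Lashof operations}
Let $[\lambda]\in H_0QS^0$ be the class of the component $\lambda\in\mathbb Z$, and let $[0_k]$ be the $\star$-unit of $H_*QS^k$. Let $\sigma\in H_1QS^1$ be the fundamental class, with $\sigma^{\circ0}=[1]$.

Let $z_d\in H_dQS^0$ be the image of the standard generator of $H_dB\V_1$ under the transfer $tr\colon B\V_1\to B\Sigma_p\to QS^0$. Then
\[
z_{2(p-1)i-\epsilon}=E_{(\epsilon,i)}:=(-1)^i\beta^\epsilon Q^i[1]\qquad(\epsilon\in\{0,1\},\ i\geq\epsilon),
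\]
and all other $z_d$ vanish. From $H_*B\V_1$ we have $\beta z_{2c}=z_{2c-1}$, $\beta z_{2c+1}=0$, and
\[
P^i_*z_{2c+\epsilon}=\binom{c-(p-1)i}{i}z_{2c+\epsilon-2(p-1)i}.
\]
In particular,
\begin{equation}\label{eq:top}
P^i_*z_{2c+\epsilon}=0\ \text{ if } pi>c,\qquad P^c_*z_{2pc+\epsilon}=z_{2c+\epsilon}.
\end{equation}
Put $Z^\epsilon(s)=\sum_{c\geq0}z_{2c+\epsilon}s^c$. The class $\sigma$ is primitive, and
\begin{equation}\label{eq:cop}
\psi Z^0(s)=Z^0(s)\otimes Z^0(s),\qquad
\psi Z^1(s)=Z^1(s)\otimes Z^0(s)+Z^0(s)\otimes Z^1(s).
\end{equation}

A \emph{circle monomial} of length $n\geq0$ is an element $\sigma^{\circ k}\circ z_{d_1}\circ\dots\circ z_{d_n}$. For a string $I$, put
\[
E_I=z_{2c_1+\epsilon_1}\circ z_{2pc_2+\epsilon_2}\circ\dots\circ z_{2p^{n-1}c_n+\epsilon_n},\qquad E_\emptyset=[1].
\]

We quote two classical theorems. For a string $J=(\epsilon_1,j_1,\dots,\epsilon_n,j_n)$, write $Q^J=\beta^{\epsilon_1}Q^{j_1}\cdots\beta^{\epsilon_n}Q^{j_n}$, of degree $|Q^J|=\sum_r(2(p-1)j_r-\epsilon_r)$.

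\begin{thm}[{Dyer--Lashof \cite{DL}, May \cite[I.4]{CLM}}]\label{thm:DL}
Consider the strings $J$ of length $n\geq1$ with
\begin{equation}\label{eq:adm}
j_r\leq pj_{r+1}-\epsilon_{r+1}\quad(1\leq r<n),\qquad 2j_1>k+|Q^{J'}|.
\end{equation}
For $k>0$, $H_*QS^k$ is the free graded commutative $\fp$-algebra on $\sigma^{\circ k}$ and the corresponding classes $Q^J(\sigma^{\circ k})$. For $k=0$, it is the free graded commutative $\fp[\mathbb Z]$-algebra on the classes $Q^J[1]$, and $Q^J[1]$ lies in the component $p^n$.
\end{thm}

\begin{thm}[{May \cite[I.1, II.1]{CLM}}]\label{thm:May}
We have $Q^mx=0$ if $2m<|x|$, and $Q^mx=x^{\star p}$ if $2m=|x|$. The operations $\beta$ and $P^i_*$ satisfy the Cartan formula for both products. If $x=\sigma^{\circ k}\circ x_0$ with $x_0\in H_*QS^0$, then
\begin{equation}\label{eq:May}
E_{(0,m)}\circ x=(-1)^m\sum_{i\geq0}Q^{m+i}P^i_*x .
\end{equation}
\end{thm}

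In \eqref{eq:May}, the case $k>0$ follows from the case $k=0$, since the homology suspension $\sigma\circ-$ commutes with $Q^m$ and $P^i_*$.

Finally, by \cite[Theorem 3.10]{MM}, the composition product of two copies of $tr$ is homotopic to the map $B\V_2\to B\Sigma_{p^2}\to QS^0$ given by the regular representation.

\section{Additive generators of modular coinvariants}\label{sec:span}
In this section we show that the quadratic relations reduce every circle product to the $E_I$ with $I$ ascending. We begin with the dual statement.

\begin{pro}\label{pro:inv}
Every nonzero $GL_n$-invariant $f\in\Lambda_n$ contains, with nonzero coefficient, a monomial $\mu_I$ with $I$ ascending.
\end{pro}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Give $e_1$ and $x_1$ weight $1$, and give weight $0$ to the subalgebra $\Lambda'\cong\Lambda_{n-1}$ on the other variables. Scaling $e_1$ and $x_1$ by $\fp^\times$ shows that all weights occurring in $f$ are multiples of $p-1$. Let $a=(p-1)m_1$ be the least of them. Since $p-1\geq2$,
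\[
f=x_1^ag_0+e_1x_1^{a-1}g_1+(\text{terms of weight}\geq a+2),
\]
where $g_0,g_1\in\Lambda'$, and $g_1=0$ if $a=0$. Let $\epsilon_1$ be the least index such that $g:=g_{\epsilon_1}$ is nonzero. Then $m_1\geq\epsilon_1$, and $g$ is $GL_{n-1}$-invariant.

For $r\geq2$, apply the substitution $(e_r,x_r)\mapsto(e_r+e_1,x_r+x_1)$ to $f$. It does not lower weights, and in the result the coefficient of $e_1^{\epsilon_1}x_1^{a+1-\epsilon_1}$ is $\partial g/\partial x_r$. To see this, set $e_1=0$ when $\epsilon_1=0$, and use $g_0=0$ and $e_1^2=0$ when $\epsilon_1=1$. But the result is $f$, which has no term of weight $a+1$. So $\partial g/\partial x_r=0$ for all $r\geq 2$.

It follows that $g=\Phi(\bar g)$, where $\Phi$ is the algebra endomorphism of $\Lambda'$ with $\Phi(e_r)=e_r$ and $\Phi(x_r)=x_r^p$. As $\Phi$ is injective and $GL_{n-1}$-equivariant, $\bar g$ is a nonzero invariant. By induction it contains a monomial $\prod_{r\geq2}e_r^{\epsilon_r}x_r^{p^{r-2}c_r}$ with $m_2\leq\dots\leq m_n$. Hence $f$ contains $\mu_I$ for $I=(\epsilon_1,m_1,\dots,\epsilon_n,m_n)$.

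It remains to show that $m_1\leq m_2$, and we may assume $n\geq2$ and $m_1>0$. The invariant $f$ is divisible by $x_1^{a-1}$, and hence by the $(a-1)$-st power of every nonzero linear form in the $x_r$. Since $\Lambda_n$ is free over the factorial ring $\fp[x_1,\dots,x_n]$, there is $f_1\in\Lambda_n$ with
\[
f=x_1^{a-1}(x_2^p-x_1^{p-1}x_2)^{a-1}f_1\equiv x_1^{a-1}x_2^{p(a-1)}f_1\pmod{x_1^{a+1}}.
\]
The exponent of $x_1$ in $\mu_I$ is at most $a$, so the exponent $pc_2$ of $x_2$ is at least $p(a-1)$. Thus $(p-1)m_2\geq(p-1)m_1-1$, which gives $m_2\geq m_1$.
\end{proof}

Now let $(B,\circ)$ be any graded commutative $\fp$-algebra with elements $z_d\in B_d$ that vanish unless $d\equiv0,-1\pmod{2(p-1)}$. Define $E_I$ and $Z^\epsilon$ as before, and put $Z(e,x)=Z^0(x)+eZ^1(x)$. We multiply such series in the completed graded tensor product of $\Lambda_n$ and $B$.

\begin{cor}\label{cor:span}
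Suppose that
\begin{equation}\label{eq:GL2}
Z(e_1,x_1)\circ Z(e_2,x_2)=Z(e_1,x_1)\circ Z(e_1+e_2,x_1+x_2).
\end{equation}
Then every product $z_{d_1}\circ\dots\circ z_{d_n}$ is a linear combination of the $E_I$ with $I$ ascending of length $n$.
\end{cor}

\begin{proof}
Consider $Z(e_1,x_1)\circ\dots\circ Z(e_n,x_n)$. Up to sign, its coefficients are the products in question, and the coefficient of $\mu_I$ is $E_I$. The factors have even total degree, so the series is fixed by permutation matrices. It is fixed by diagonal matrices because of the vanishing assumption on the $z_d$, and by an elementary transvection because of \eqref{eq:GL2}. It is therefore $GL_n$-invariant.

Let $\phi$ be a linear functional on $B_d$ that kills the $E_I$ of degree $d$ with $I$ ascending of length $n$. Applying $\phi$ to the coefficients of degree $d$ gives an invariant in $\Lambda_n$ that contains no $\mu_I$ with $I$ ascending. This invariant is zero by Proposition \ref{pro:inv}. So $\phi$ kills all the products of length $n$ and degree $d$.
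\end{proof}

\section{The Hopf ring structure of $\{H_*QS^k\}_{k\geq0}$}\label{sec:hopf}
We first establish the relations.

\begin{pro}[{Compare with \cite[Proposition 4.7]{Chon}}]\label{pro:rel}
In $H_*QS^0[[s,t]]$,
\begin{align}
Z^0(s)\circ Z^0(t)&=Z^0(s)\circ Z^0(s+t),\label{eq:r1}\\
Z^0(s)\circ Z^1(t)&=Z^0(s)\circ Z^1(s+t),\label{eq:r2}\\
Z^1(s)\circ Z^1(t)&=Z^1(s)\circ Z^1(s+t),\label{eq:r3}\\
Z^1(s)\circ Z^0(t)&=Z^1(s)\circ Z^0(s+t)+Z^0(s)\circ Z^1(s+t).\label{eq:r4}
\end{align}
Let $k\geq0$, and let $I$ be an ascending string of length $n\geq1$ such that $2m_1=k+\epsilon_2+\dots+\epsilon_n$ and either $n=1$ or $\epsilon_n=1$. Then
\begin{equation}\label{eq:r5}
\sigma^{\circ k}\circ E_I=(1-\epsilon_1)(-1)^{m_1}\bigl(\sigma^{\circ k}\circ E_{I'}\bigr)^{\star p}.
\end{equation}
\end{pro}

\begin{rem}
In the notation of \cite{Chon}, $Z^\epsilon(s)=s^{-\epsilon}E^\epsilon(s^{p-1})$ and $m_r=i_1+\dots+i_r+b(I)$. The $r$-th factor of $E_I$ is $E_{(\epsilon_r,\,p^{r-1}m_r-\Delta_r\epsilon_r)}$, where $\Delta_r=(p^{r-1}-1)/(p-1)$. Thus \eqref{eq:r1}--\eqref{eq:r3} are the three quadratic relations listed there. For $n=1$, \eqref{eq:r5} consists of the relations
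\[
E_{(0,0)}=[p],\qquad \sigma^{\circ2m}\circ E_{(\epsilon,m)}=(1-\epsilon)(-1)^m(\sigma^{\circ2m})^{\star p}.
\]
For $n>1$, it is the remaining relation $\sigma^{\circ k}\circ E_I=(1-\epsilon_1)y^{\star p}$, imposed for the same $k$ and $I$, with $y=(-1)^{m_1}\sigma^{\circ k}\circ E_{I'}$.
\end{rem}

\begin{proof}[Proof of Proposition \ref{pro:rel}]
Regard the homomorphism $H_*B\V_2\to H_*QS^0$ as an element of $\prod_dH^dB\V_2\otimes H_dQS^0$. With a suitable choice of sign for the exterior generator, this element is $Z(e_1,x_1)\circ Z(e_2,x_2)$. An automorphism of $\V_2$ changes the regular representation only by a conjugation in $\Sigma_{p^2}$, so \eqref{eq:GL2} holds. Its coefficients of $1$, $e_2$, $e_1e_2$ and $e_1$ are \eqref{eq:r1}--\eqref{eq:r4}.

Next consider any circle monomial $x=\sigma^{\circ k}\circ z_{2a_1+\delta_1}\circ\dots\circ z_{2a_q+\delta_q}$, where $\delta_r\in\{0,1\}$. Put $a=\sum a_r$, and let $N=k+\sum\delta_r$ be the number of odd factors. By \eqref{eq:top}, $P^i_*x=0$ if $pi>a$. Moreover,
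\[
2(m+i)-|P^i_*x|=(2m-N)-2(a-pi).
\]
So Theorem \ref{thm:May} gives
\begin{equation}\label{eq:edge}
E_{(0,m)}\circ x=
\begin{cases}
0&\text{if }N>2m,\\
(-1)^m(P_*^{a/p}x)^{\star p}&\text{if $N=2m$ and $p\mid a$}.
\end{cases}
\end{equation}

Take $m=m_1$, and let $x$ be $\sigma^{\circ k}\circ E_I$ with the factor $E_{(\epsilon_1,m_1)}$ omitted. Then $N=2m$ and every $a_r$ is divisible by $p$. By \eqref{eq:top} and the Cartan formula, $P^{a/p}_*x=\sigma^{\circ k}\circ E_{I'}$. This proves \eqref{eq:r5} when $\epsilon_1=0$. When $\epsilon_1=1$, we have
\[
E_{(1,m)}\circ x=\beta(E_{(0,m)}\circ x)-E_{(0,m)}\circ\beta x .
\]
The first term vanishes because $\beta$ kills $p$-th powers. The second vanishes by \eqref{eq:edge}, since $\beta x$ is a signed sum of circle monomials with $2m+1$ odd factors.
\end{proof}

Call an ascending string of length $n\geq1$ \emph{$k$-regular} if
\[
2m_1>k+\epsilon_2+\dots+\epsilon_n .
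\]
The empty string counts as $k$-regular exactly when $k>0$. The next two lemmas compare circle monomials with the generators in Theorem \ref{thm:DL}.

\begin{lem}\label{lem:onto}
Every class $Q^J(\sigma^{\circ k})$ is a linear combination of circle monomials.
\end{lem}

\begin{proof}
The span $W$ of the circle monomials in $H_*QS^k$ contains $\sigma^{\circ k}$. It is closed under $\beta$, $P^i_*$ and $E_{(0,m)}\circ-$. For $x\in W$, \eqref{eq:May} reads
\[
Q^mx=(-1)^mE_{(0,m)}\circ x-\sum_{i>0}Q^{m+i}P^i_*x .
\]
By induction on $|x|$, $Q^mx\in W$ for all $m\geq0$.
\end{proof}

\begin{lem}[{Compare with \cite[Lemma 4.6]{Chon}}]\label{lem:count}
For $n\geq1$, there is a bijection $I\mapsto J$ from the $k$-regular strings of length $n$ to the strings of length $n$ satisfying \eqref{eq:adm}, such that $|Q^J|=|E_I|$.
\end{lem}

\begin{proof}
Keep the $\epsilon_r$ and set $j_r=m_r+\sum_{q>r}p^{q-r-1}c_q$. This change of variables is unitriangular, so it is a bijection of $\mathbb Z^n$. We have
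\[
pj_{r+1}-\epsilon_{r+1}-j_r=m_{r+1}-m_r .
\]
Summing geometric series gives $|Q^J|=\sum_r(2p^{r-1}c_r+\epsilon_r)=|E_I|$. The same formula for $J'$ gives
\[
2j_1-|Q^{J'}|=2m_1-\epsilon_2-\dots-\epsilon_n .
\]
So the inequalities \eqref{eq:adm} correspond to those defining $k$-regularity. They force $j_r\geq m_r\geq1$ for all $r$, so both sequences are strings.
\end{proof}

Let $\mathscr H=\{\mathscr H_k\}_{k\geq0}$ be the free Hopf ring over $\fp[\mathbb Z]$ on elements $E_{(0,i)}$ $(i\geq0)$ and $E_{(1,j)}$ $(j\geq1)$ of $\mathscr H_0$, with coproduct \eqref{eq:cop}, and a primitive element $\sigma\in\mathscr H_1$; see \cite{RW}. We use the notation of Section \ref{sec:pre} in $\mathscr H$ as well. Let $h\colon\mathscr H\to\{H_*QS^k\}_{k\geq0}$ be the canonical map. By an \emph{ideal} we mean a family of graded subspaces closed under $\star$- and $\circ$-multiplication by elements of $\mathscr H$. It is not required to be a coideal.

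\begin{thm}[{Compare with \cite[Theorems 4.4 and 4.13]{Chon}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] The map $h$ is surjective, and its kernel is the ideal generated by the relations \eqref{eq:r1}--\eqref{eq:r5}.
\item[(ii)] $H_*QS^k$ is the free graded commutative algebra on the $\sigma^{\circ k}\circ E_I$ with $I$ $k$-regular, over $\fp$ if $k>0$ and over $\fp[\mathbb Z]$ if $k=0$.
\item[(iii)] $\{H_*QS^k\}_{k\geq0}$ is the Hopf ring over $\fp[\mathbb Z]$ generated by the $E_{(\epsilon,i)}$ and $\sigma$, modulo the relations implied by \eqref{eq:r1}--\eqref{eq:r3} and \eqref{eq:r5}. Precisely, if $A$ is any quotient Hopf ring of $\mathscr H$ in which these relations hold and through which $h$ factors, then $A\to\{H_*QS^k\}_{k\geq0}$ is an isomorphism.
\end{enumerate}
\end{thm}

Part (iii) is \Chon's theorem, in the sense in which it is formulated in the proof in \cite{Chon}.

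\begin{proof}
Let $A$ be the quotient of $\mathscr H$ by the ideal in (i). It inherits both products, and every identity obtained in $\mathscr H$ from the distributive law holds in it. Note that in $\mathscr H_0$ the coproduct of a circle monomial involves only circle monomials of the same length. In $\mathscr H_k$ with $k>0$, circle monomials are primitive.

Let $S_k\subset A_k$ be the $\star$-subalgebra generated by the $\sigma^{\circ k}\circ E_I$ with $I$ $k$-regular, together with $[\pm1]$ if $k=0$.

\smallskip
\emph{Step 1: every circle monomial in $A_k$ lies in $S_k$.}
We use induction on the length $n$, the case $n=0$ being clear. Relations \eqref{eq:r1}--\eqref{eq:r4} are equivalent to \eqref{eq:GL2}. So by Corollary \ref{cor:span}, applied to $(A_0,\circ)$, it suffices to treat $\sigma^{\circ k}\circ E_I$ with $I$ ascending and not $k$-regular. Thus $2m_1\leq k+\epsilon_2+\dots+\epsilon_n$.

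If $2m_1\leq k$, put $l=2m_1$ and $r=1$. Otherwise put $l=k$, and take the least $r$ with $2m_1=k+\epsilon_2+\dots+\epsilon_r$; then $\epsilon_r=1$. In either case \eqref{eq:r5} applies to $l$ and the first $r$ pairs of $I$. Hence $\sigma^{\circ k}\circ E_I$ is a scalar multiple of
\[
y^{\star p}\circ w=\sum\pm(y\circ w_{(1)})\star\dots\star(y\circ w_{(p)}),
\]
where $y$ and $w$ are circle monomials of lengths $r-1$ and $n-r$, and the sum runs over the iterated coproduct of $w$. Each factor on the right is a scalar multiple of $[0_k]$ or of a circle monomial of length $n-1$. So it lies in $S_k$.

\smallskip
\emph{Step 2: $S_k=A_k$.}
By the distributive law, $\mathscr H_k$ is generated under $\star$ by the elements $[\lambda]\circ M$, where $\lambda\in\mathbb Z$ and $M$ is a circle monomial. For $\lambda\geq0$, we have $[\lambda]\circ M=\sum M_{(1)}\star\dots\star M_{(\lambda)}$, which lies in $S_k$ by Step 1. For $\lambda<0$, use
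\[
\sum([\lambda]\circ M_{(1)})\star([-\lambda]\circ M_{(2)})=[0]\circ M\in\fp\cdot[0_k].
\]
The term with $|M_{(2)}|=0$ is $[\lambda]\circ M$ times a unit of $S_k$. This unit is $[0_k]$ if $k>0$, and $[-\lambda p^n]$ if $k=0$ and $M$ has length $n$. Induction on $|M|$ now gives $[\lambda]\circ M\in S_k$.

\smallskip
\emph{Step 3: proof of {\rm(i)} and {\rm(ii)}.}
Let $L_k$ be the free graded commutative algebra on symbols $\sigma^{\circ k}\circ E_I$ with $I$ $k$-regular, over the ground ring in (ii). Proposition \ref{pro:rel} gives the second of the maps
\[
L_k\longrightarrow A_k\longrightarrow H_*QS^k .
\]
The first map is onto by Step 2. The second is onto by Lemma \ref{lem:onto} and Theorem \ref{thm:DL}. When $k=0$, we also grade by components, placing a symbol of length $n$ in the component $p^n$. The composite respects this grading.

The symbols have positive degree, and there are finitely many in each degree. By Lemma \ref{lem:count} and Theorem \ref{thm:DL}, $L_k$ and $H_*QS^k$ have the same finite dimension in each degree and component. Hence the composite is bijective, and so are both maps.

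\smallskip
\emph{Step 4: proof of {\rm(iii)}.}
Now let $A$ be as in (iii), with induced map $\bar h$ to homology. By (i), it suffices to show that \eqref{eq:r4} holds in $A$. Put
\[
F=Z^0(s)\circ Z^1(t),\qquad G=Z^1(s)\circ Z^0(t),\qquad D=G(s,t)-G(s,s+t)-F .
\]
In view of \eqref{eq:r2}, we must show that $D=0$. With $U^\epsilon=Z^\epsilon(s)\circ Z^\epsilon(t)$, formula \eqref{eq:cop} gives
\[
\psi U^1=U^1\otimes U^0+U^0\otimes U^1+G\otimes F-F\otimes G .
\]
The substitution $t\mapsto s+t$ fixes $U^0$, $U^1$ and $F$. It therefore fixes $G\otimes F-F\otimes G$, which says that $D\otimes F=F\otimes D$.

We have $\bar hD=0$ by Proposition \ref{pro:rel}. On the other hand, the coefficient $E_{(0,1)}\circ E_{(1,p-1)}$ of $\bar hF$ is nonzero by (ii), since it is $E_I$ for the $0$-regular string $I=(0,1,1,1)$. Choose a linear functional $\phi$ on $H_*QS^0$ with $\phi\bar hF\neq0$. Applying $1\otimes\phi\bar h$ gives $D\cdot\phi\bar hF=0$. Since $A_0[[s,t]]$ is torsion-free over $\fp[[s,t]]$, we conclude that $D=0$.
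\end{proof}

\begin{rem}\label{rem:root}
In \cite[Proposition 4.7]{Chon}, the root $y$ is given as a single signed Dyer--Lashof monomial. This requires correction when $n\geq3$. Take $p=3$, $k=6$ and, in our indexing, $I=(0,4,1,7,1,10)$. The value computed in \cite[Remark 4.8]{Chon} is
\[
\sigma^{\circ6}\circ E_{(1,7)}\circ E_{(1,29)}+\sigma^{\circ6}\circ E_{(1,4)}\circ E_{(1,32)},
\]
whereas \eqref{eq:r5} gives the first summand alone. The second summand belongs to the $6$-regular string $(1,4,1,11)$. It is thus a polynomial generator of even degree, and its cube is nonzero. So it must be omitted for the relation to hold.

The completeness of the relations does not depend on this formula. For $n>1$, Step 1 uses only that $y$ is a linear combination of circle monomials of length less than $n$. Hence Theorem \ref{thm:main} holds for every choice of such $y$ that makes the relation true in homology.
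\end{rem}

\begin{thebibliography}{99}
\bibitem{Chon} Phan H. \Chon, \emph{Modular coinvariants and the mod $p$ homology of $QS^k$}, Proc. Lond. Math. Soc. (3) \textbf{112} (2016); arXiv:1412.7588.
\bibitem{CLM} F. R. Cohen, T. J. Lada and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
\bibitem{Dic} L. E. Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.
\bibitem{DL} E. Dyer and R. K. Lashof, \emph{Homology of iterated loop spaces}, Amer. J. Math. \textbf{84} (1962), 35--88.
\bibitem{ETW} P. J. Eccles, P. R. Turner and W. S. Wilson, \emph{On the Hopf ring for the sphere}, Math. Z. \textbf{224} (1997), 229--233.
\bibitem{Kas} T. Kashiwabara, \emph{The Hopf ring for Bockstein-nil homology of $QS^n$}, J. Pure Appl. Algebra \textbf{216} (2012).
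\bibitem{Kec} N. E. Kechagias, \emph{Extended Dyer--Lashof algebras and modular coinvariants}, Manuscripta Math. \textbf{84} (1994), 261--290.
\bibitem{Lah} A. Lahtinen, \emph{Homology operations revisited}, arXiv:2001.02781.
\bibitem{MM} I. Madsen and R. J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, Princeton Univ. Press, 1979.
\bibitem{Mui} H. M\`ui, \emph{Modular invariant theory and cohomology algebras of symmetric groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 319--369.
\bibitem{RW} D. C. Ravenel and W. S. Wilson, \emph{The Hopf ring for complex cobordism}, J. Pure Appl. Algebra \textbf{9} (1977), 241--280.
\bibitem{Tur} P. R. Turner, \emph{Dickson coinvariants and the homology of $QS^0$}, Math. Z. \textbf{224} (1997), 209--228.
\end{thebibliography}
\end{document}
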